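# Tricritical Points and Re-entrant Superfluidity of Harmonically Confined Imbalanced Fermi Gases Beyond Mean-Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the transition temperatures and tricritical points of a weakly attractive imbalanced Fermi gas in a harmonic layer, including their exact prefactors. The ratio $x$ of the Fermi energy to the confinement frequency $\omega$ may take any non-integer value. The known suppression by a factor $e$ describes only the limit $x\to0$. With one occupied subband, the tricritical temperature and polarization exceed their two-dimensional values by an explicit factor larger than $2^x$. Further superfluid domes, with their own tricritical points, appear when the chemical potentials differ by a multiple of $\omega$, and they reach polarizations arbitrarily close to one. In the first of them the gap is linear in the binding energy, and the induced interaction reduces it by a factor $\approx5.05$ at low minority density.

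## I. Introduction

Two-dimensional (2D) Fermi gases are produced by confining a three-dimensional (3D) cloud along one axis, and their spin populations can be adjusted independently [1]. The Fermi energy is often a sizable fraction of the transverse level spacing $\omega$, and several subbands may be occupied [2]. A quantitative theory of these gases must therefore retain the transverse motion.

It must also go beyond the mean field. Gor'kov and Melik-Barkhudarov (GMB) showed that the interaction induced by the medium changes the transition temperature $T_c$ by a finite factor, however weak the attraction [3]. Petrov, Baranov and Shlyapnikov found that this factor is $1/e$ in 2D [4]. Resende, Mota, Farias and Caldas extended the calculation to imbalanced gases and found a similar reduction of the tricritical point [5]. Both works neglect the ratio $x=\epsilon_F/\omega$. Higher orders in the coupling have been studied for the uniform 3D gas [6].

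The transverse levels have been included within mean-field and ladder theories [7–9]. The closest result is that of Fischer and Parish [9], who found for a balanced gas with binding energy $\epsilon_B$

$$T_c^{\rm MF}=\frac{e^\gamma}{\pi}\sqrt{2\epsilon_F\epsilon_B}\left[1+x\ln\frac{7+4\sqrt3}{8}+\dots\right],\tag{1}$$

where $\gamma$ is Euler's constant. Dividing this by $e$ does not give the weak-coupling limit. Two other effects enter at the same order: particle-hole excitations between subbands, and the distortion of the transverse orbitals by the Hartree potential.

In this paper we include all these effects and obtain the weak-coupling phase diagram for any number of occupied subbands. The main result is Eq. (19), which fixes $T_c$ and the tricritical points with a relative error that vanishes with the coupling. It also covers superfluid domes far beyond the Chandrasekhar–Clogston limit [10], in which atoms from different subbands pair. The idea that a level splitting can compensate an imbalance is known from mean-field studies of superconducting bilayers [11] and optical lattices [12]. To our knowledge, neither the complete prefactor at finite $x$ nor the prefactors of these domes have been obtained before.

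Our derivation is a controlled expansion in many-body perturbation theory, at the level of rigor of Refs. [3,4]. As usual at weak coupling, we identify $T_c$ with the Berezinskii–Kosterlitz–Thouless temperature, since their relative difference is exponentially small [13]. Like Ref. [5], we consider only pairs with zero in-plane momentum. Modulated states may change the boundaries below the tricritical temperature.

Section II defines the model, and Sec. III collects the properties of the Cooper channel that we need. In Sec. IV we derive the general result and evaluate it for the central and the re-entrant domes. Section V contains our conclusions.

## II. The Model Hamiltonian and the Hartree Subbands

We set $\hbar$, $k_B$, the atomic mass and $\omega$ equal to one. The Hamiltonian is

$$H=\sum_\sigma\int d^3r\,\psi_\sigma^\dagger\Big(-\frac{\nabla^2}{2}+\frac{z^2-1}{2}-\mu_\sigma\Big)\psi_\sigma+g\int d^3r\,\psi_\uparrow^\dagger\psi_\downarrow^\dagger\psi_\downarrow\psi_\uparrow ,\tag{2}$$

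with $g<0$, $\mu_{\uparrow,\downarrow}=\mu\pm h$ and $h\ge0$. Each oscillator orbital $\phi_n(z)$ carries a subband with density of states $N_0=1/2\pi$. The interaction matrix elements, multiplied by $N_0$, are $-\lambda_0V_{abcd}$, where

$$\lambda_0=-\frac{N_0g}{\sqrt{2\pi}},\qquad V_{abcd}=\sqrt{2\pi}\int dz\,\phi_a\phi_b\phi_c\phi_d .$$

The generating function of the Hermite polynomials and one Gaussian integral give

$$\sum_{abcd}V_{abcd}\frac{t_1^at_2^bt_3^ct_4^d}{\sqrt{a!\,b!\,c!\,d!}}=\exp\Big[\tfrac14\Big(\sum_it_i\Big)^2-\tfrac12\sum_it_i^2\Big].\tag{3}$$

Define $b_j=4^{-j}\binom{2j}{j}$ and $c_j=4^{-j}b_j$. The terms of Eq. (3) of order zero and one in $t_1$, at $t_2=0$, yield

$$\begin{aligned}V_{00nn'}^2&=c_j\frac{(2j)!}{n!\,n'!}&&(n+n'=2j),\\ V_{10nn'}^2&=c_j\frac{(2j)!\,(n-n')^2}{4\,n!\,n'!}&&(n+n'=2j+1),\\ V_{0,0,0,2j}V_{1,0,1,2j}&=-\tfrac12c_j(2j-1).\end{aligned}\tag{4}$$

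We eliminate $\lambda_0$ in favor of the binding energy $\epsilon_B>0$. The contact interaction couples only to even levels $2j$ of the relative motion, with weight $\sqrt\pi\,\phi_{2j}(0)^2=b_j$. With a cutoff $E_c=2j_c$ on the relative energy, the bound-state equation [9] reads

$$\frac1{\lambda_0}=\sum_{j=0}^{j_c}\frac{b_j}{2}\ln\frac{E_c+\epsilon_B}{2j+\epsilon_B}=\frac1\lambda+C+O(\epsilon_B),\tag{5}$$

where

$$\lambda=\frac{2}{\ln(1/\epsilon_B)},\qquad C=\frac12\sum_{j=0}^{j_c}b_j\ln E_c-\frac12\sum_{j=1}^{j_c}b_j\ln 2j .\tag{6}$$

Thus $\lambda_0=\lambda-\lambda^2C+\dots$, and we remove the cutoff order by order in $\lambda$. In terms of the 3D scattering length $a$ and the oscillator length $l$, one has $\lambda\simeq\sqrt{2/\pi}\,|a|/l$ [14].

Let $E_{n\sigma}$ be the Fermi energy of subband $n$, taken to be negative if the subband is empty. Its density is $N_0(E_{n\sigma})_+$, where $E_+=\max(E,0)$. The only first-order self-energy is the Hartree potential. Its matrix elements are $-\lambda Y^\sigma_{mn}$, with

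$$Y^\sigma_{mn}=\sum_r(E_{r,-\sigma})_+V_{mnrr}.\tag{7}$$

To first order it changes the Fermi energies and the orbitals according to

$$E_{n\sigma}=\mu_\sigma-n+\lambda Y^\sigma_{nn},\qquad \delta\phi_{n\sigma}=\lambda\sum_{m\ne n}\frac{Y^\sigma_{mn}}{m-n}\,\phi_m .\tag{8}$$

## III. Basic Results for the Cooper Channel

### A. Resonant subbands

A Cooper instability requires an $\uparrow$ and a $\downarrow$ Fermi circle to coincide. At weak coupling this happens only near $2h=s$, with $s=0,1,2,\dots$. We set $x=E_{0\downarrow}$ and take $\lambda\to0$ at fixed $s$ and fixed non-integer $x>0$. To leading order,

$$E_{n\uparrow}=x+s-n,\qquad E_{n\downarrow}=x-n .$$

The candidate pairs are $(\alpha+s\uparrow,\ \alpha\downarrow)$ with $0\le\alpha<x$. Pair $\alpha$ has Fermi energy $E_\alpha=x-\alpha$ and mismatch

$$2\delta_\alpha\equiv E_{\alpha+s,\uparrow}-E_{\alpha\downarrow}=2h-s+\lambda d_\alpha+O(\lambda^2),\qquad d_\alpha=Y^\uparrow_{\alpha+s,\alpha+s}-Y^\downarrow_{\alpha\alpha}.\tag{9}$$

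We call a pair *resonant* if $\delta_\alpha$ is of order $T_c$, which is exponentially small. Let $\mathcal R$ be the set of resonant pairs and $\delta$ their mismatch. There are two cases.

* For $s=0$, spin symmetry gives $\delta_\alpha=h[1+O(\lambda)]$. All occupied subbands belong to $\mathcal R$.
* For $s\ge1$, the Hartree shifts separate the pairs, and $\mathcal R$ contains a single pair $\alpha$. Here we assume $d_\beta\ne d_\alpha$ for $\beta\neq\alpha$. This condition is empty for $x<1$, and we verify it below for $s=1$, $1<x<2$.

### B. Pair propagators

For subbands with Fermi energies $E$ and $E'$, the pair propagator in units of $N_0$ is

$$\int_0^{E_c/2}d\epsilon\,\frac{1-f(\epsilon-E)-f(\epsilon-E')}{2\epsilon-E-E'}=\tfrac12\ln E_c+p(E,E'),$$

where $f$ is the Fermi function. For a non-resonant pair we may set $T=0$. The numerator is then $+1$ above $\max(E,E',0)$, $-1$ below $\min(E,E')$, and zero in between. Hence

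$$p(E,E')=\begin{cases}-\frac12\ln(|E|+|E'|),&\min(E,E')<0,\\[2pt] \frac12\ln(E+E')-\ln|E-E'|,&E,E'>0 .\end{cases}\tag{10}$$

For a resonant pair the standard BCS integral replaces $p$ by $\frac12\ln2E_\alpha+L$, where

$$L=\ln\frac{e^\gamma}{\pi T}-\Phi\Big(\frac\delta T\Big),\qquad \Phi(u)={\rm Re}\,\psi\Big(\frac12+\frac{iu}{2\pi}\Big)-\psi\Big(\frac12\Big),\tag{11}$$

and $\psi$ is the digamma function.

We write $p_{nn'}$ for the regular part of the propagator of $(n\uparrow,n'\downarrow)$. It equals $\frac12\ln 2E_\alpha$ for a resonant pair and is given by Eq. (10) otherwise. For a pair $\beta$ detuned only by the Hartree shifts, one must use $|E-E'|=\lambda|d_\beta-d_\alpha|$.

## IV. The Phase Diagram Beyond the Mean Field

### A. Induced interaction between subbands

At second order, the contact interaction gives two diagrams for the scattering of opposite spins: the ladder and the crossed particle-hole diagram. The second contains the static polarization function

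$$\chi_{nn'}(q)=\frac1{N_0}\int\frac{d^2k}{(2\pi)^2}\frac{f(\xi_{n\uparrow,\mathbf k})-f(\xi_{n'\downarrow,\mathbf k+\mathbf q})}{\xi_{n'\downarrow,\mathbf k+\mathbf q}-\xi_{n\uparrow,\mathbf k}},$$

where $\xi_{n\sigma,\mathbf k}=k^2/2-E_{n\sigma}$. Put $y=q^2/2$. Each occupied subband contributes a principal-value integral

$$\frac1{N_0}\int_{k^2<2E}\frac{d^2k}{(2\pi)^2}\frac1{Z+\mathbf k\cdot\mathbf q}=\frac{Z-{\rm sgn}(Z)\,{\rm Re}\sqrt{Z^2-4Ey}}{2y},$$

with $Z=y+E-E'$. The quantity $D=Z^2-4Ey=y^2-2(E+E')y+(E-E')^2$ is symmetric in $E$ and $E'$. Adding the two contributions, and labeling the energies so that $E\ge E'$, we obtain

$$\chi_{nn'}=\begin{cases}1,&E'>0,\ \sqrt y\le\sqrt E+\sqrt{E'},\\ 1-\sqrt D/y,&E'>0,\ \sqrt y>\sqrt E+\sqrt{E'},\\ (y+E-E'-\sqrt D)/2y,&E>0>E',\\ 0,&E<0 .\end{cases}\tag{12}$$

The first two lines are the function used in Ref. [5]. The third describes excitations into empty subbands.

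For scattering from pair $\alpha$ to pair $\beta$, we have $\mathbf q=\mathbf k+\mathbf k'$ with both momenta on their Fermi circles. The $s$-wave projection $\langle\cdot\rangle_{\alpha\beta}$ is therefore the average over $\varphi$ at $y=E_\alpha+E_\beta+2\sqrt{E_\alpha E_\beta}\cos\varphi$.

### B. The transition temperature and the tricritical point

Following GMB, we split the resonant pair propagators into the singular part $L$, located on the Fermi circles at zero frequency, and a regular remainder. Let $\Gamma_{\alpha\beta}$, with $\alpha,\beta\in\mathcal R$, be the sum of all $s$-wave pair-scattering diagrams that contain no singular part. We measure it in units of $1/N_0$ and count attraction as positive. The full vertex is $\Gamma(1-L\Gamma)^{-1}$, so the transition occurs when $1/L$ equals the largest eigenvalue of $\Gamma$.

Since $L=O(1/\lambda)$, the prefactor of $T_c$ requires $\Gamma$ through order $\lambda^2$. Third-order diagrams change $\ln T_c$ only by $O(\lambda)$. So do the corrections to the quasiparticle weight and mass, which begin at order $\lambda^2$. Higher-order shifts of the subbands are absorbed by using the exact mismatch $\delta$.

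At first order $\Gamma=\lambda M$, where

$$M_{\alpha\beta}=V_{\alpha+s,\alpha,\beta+s,\beta}.\tag{13}$$

Let $\Lambda$ be the largest eigenvalue of $M$ and $v$ its normalized eigenvector. This eigenvalue is simple: for $s=0$ all entries of $M$ are positive, and for $s\geq1$ the matrix is $1\times1$. Define

$$W_{nn'}=\sum_{\alpha\in\mathcal R}v_\alpha V_{\alpha+s,\alpha,n,n'} .\tag{14}$$

The second-order shift of the eigenvalue is the expectation value in $v$ of three terms.

*(i) Ladder and counterterm.* Together these give $\lambda^2[\sum W_{nn'}^2(\frac12\ln E_c+p_{nn'})-\Lambda C]$.

To see that the cutoff cancels, note that $W_{nn'}$ is the projection of $\sqrt{2\pi}\,U(z_1)\delta(z_1-z_2)$ on $\phi_n(z_1)\phi_{n'}(z_2)$. Here $U=\sum_\alpha v_\alpha\phi_{\alpha+s}\phi_\alpha$ and $\sqrt{2\pi}\int U^2dz=\Lambda$. In center-of-mass and relative coordinates, the total weight of the relative level $2j$ is therefore $\Lambda b_j$. The terms in $\ln E_c$ then cancel against Eq. (6).

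The function $U$ contains only finitely many center-of-mass levels, and $b_j=O(j^{-1/2})$. Cutting off $n+n'$ instead of $2j$ thus makes an error $O(E_c^{-1/2}\ln E_c)$, which also bounds the effect of the shifted upper limits of the $\epsilon$ integrals. The result is $\lambda^2A$, with

$$A=\lim_{j_c\to\infty}\Big[\sum_{n+n'\le2j_c}W_{nn'}^2\,p_{nn'}+\frac\Lambda2\sum_{j=1}^{j_c}b_j\ln2j\Big].\tag{15}$$

*(ii) Distortion of the orbitals.* We insert Eq. (8) into the four orbitals of Eq. (13). The incoming and outgoing pairs contribute equally, and the result is $\lambda^2B$, with

$$B=2\sum_{\alpha\in\mathcal R}v_\alpha\Big[\sum_{m\ne\alpha+s}\frac{Y^\uparrow_{m,\alpha+s}W_{m\alpha}}{m-\alpha-s}+\sum_{m\ne\alpha}\frac{Y^\downarrow_{m\alpha}W_{\alpha+s,m}}{m-\alpha}\Big].\tag{16}$$

*(iii) Induced interaction.* One vertex of the crossed diagram joins the incoming $\uparrow$ atom to the outgoing $\downarrow$ atom, and the other joins the remaining two. The diagram is repulsive and gives $-\lambda^2X$, with

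$$X=\sum_{\alpha,\beta\in\mathcal R}v_\alpha v_\beta\sum_{nn'}V_{\alpha+s,\beta,n,n'}V_{\beta+s,\alpha,n,n'}\langle\chi_{nn'}\rangle_{\alpha\beta}.\tag{17}$$

The sums in $B$ and $X$ converge geometrically, because $V$ decays exponentially in one index when the other three are fixed.

The instability condition is now $1/L=\lambda\Lambda+\lambda^2(A+B-X)+\dots$. Inverting it and using Eq. (11), we find the second-order line

$$\ln\frac{T_c}{T}=\Phi\Big(\frac\delta T\Big),\qquad T_c=\frac{e^\gamma}{\pi}\Delta ,\tag{18}$$

where, with $\omega$ restored,

$$\boxed{\ \Delta=\omega\Big(\frac{\epsilon_B}{\omega}\Big)^{1/(2\Lambda)}\exp\frac{A+B-X}{\Lambda^2}\ }\tag{19}$$

The relative error is $O(\lambda)$ for $x<1$. In general it is $O(\lambda\ln^2\lambda)$, because a third-order ladder can contain two Hartree-detuned pairs. When a single pair is resonant, $\Delta$ is its zero-temperature gap at $\delta=0$.

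To locate the tricritical point, we expand the grand potential in the gaps $v_\alpha\eta$ of the resonant pairs. The other eigenvectors of $\Gamma$ have positive quadratic coefficients of order $1/\lambda$ and do not affect the quartic term. Each resonant pair contributes its BCS quartic term, so

$$\frac{\delta\Omega}{N_0}=\Big[\ln\frac T{T_c}+\Phi\Big]|\eta|^2-\frac{\sum_\alpha v_\alpha^4}{32\pi^2T^2}\,{\rm Re}\,\psi''\Big(\frac12+\frac{i\delta}{2\pi T}\Big)|\eta|^4+\dots$$

Quartic terms from non-resonant subbands are smaller by powers of $T/\lambda\omega$. The feedback of pairing on the Hartree potential is of relative order $\lambda$.

The quartic coefficient vanishes at $|\delta|/T=1.911$, where $T=0.561\,T_c$ [15]. Every dome therefore has tricritical points at

$$T_{tc}=0.318\,\Delta,\qquad|\delta_{tc}|=0.608\,\Delta .\tag{20}$$

The temperature-derivative criterion of Ref. [5] selects the turning point of the line (18), which is a different point, at $T\approx0.48\,T_c$. Both points scale with $\Delta$.

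### C. The central dome

Take $s=0$ and $0<x<1$. Then $\Lambda=1$ and $W_{nn'}=V_{00nn'}$. By Eq. (4), the shell $n+n'=2j$ has total weight $b_j$. For $j\geq1$, only $(0,2j)$ and $(2j,0)$ involve an occupied subband. Each has weight $c_j$ and $p=-\frac12\ln2j$, while the rest of the shell has $p=-\frac12\ln(2j-2x)$.

We denote the angular average of the third line of Eq. (12), with $\nu=E-E'$, by

$$J(E,\nu)=\int_0^\pi\frac{d\varphi}{\pi}\,\frac{2E}{\nu+y+\sqrt{(\nu+y)^2-4Ey}},\qquad y=2x(1+\cos\varphi).\tag{21}$$

Using $Y^\sigma_{m0}=xW_{m0}$, we find from Eqs. (15)–(17)

$$\begin{aligned}A&=\tfrac12\ln2x-\sum_{j\ge1}\Big(\frac{b_j}2-c_j\Big)\ln\Big(1-\frac xj\Big),\\ B&=2x\sum_{j\ge1}\frac{c_j}{j},\qquad X=1+2\sum_{j\ge1}c_jJ(x,2j).\end{aligned}\tag{22}$$

With $\epsilon_F=x\omega$, the gap is

$$\Delta_0=\frac{\sqrt{2\epsilon_F\epsilon_B}}{e}\,e^{F_0(x)},\tag{23}$$

$$F_0(x)=\sum_{j\ge1}\Big\{-\Big(\frac{b_j}2-c_j\Big)\ln\Big(1-\frac xj\Big)+2c_j\Big[\frac xj-J(x,2j)\Big]\Big\}.\tag{24}$$

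The polarization $P=(n_\uparrow-n_\downarrow)/(n_\uparrow+n_\downarrow)$ of the normal gas is $h/\epsilon_F$ to leading order. The tricritical point is thus

$$T_{tc}=0.318\sqrt{2\epsilon_F\epsilon_B}\;e^{F_0(x)-1},\qquad P_{tc}=0.608\sqrt{2\epsilon_B/\epsilon_F}\;e^{F_0(x)-1}.\tag{25}$$

Since $F_0(0)=0$, the factor $1/e$ of Refs. [4,5] is recovered as $x\to0$.

The correction has a definite sign. The integrand $t$ of Eq. (21) is the smaller root of $yt^2-(\nu+y)t+E=0$. This polynomial is negative at $t=1$ because $E<\nu$. Hence $t<1$, and $t=E/[\nu+y(1-t)]\le E/\nu$. It follows that $J(x,2j)\le x/2j$. We also have $b_j/2>c_j$, $-\ln(1-u)>u$ and $\sum_{j\geq1}b_j/j=2\ln2$. Equation (24) then gives

$$F_0(x)>x\ln2,\qquad0<x<1 .\tag{26}$$

At $\epsilon_F=\omega/2$, for example, $T_c$, $T_{tc}$ and $P_{tc}$ all lie more than $41\%$ above their 2D GMB values.

For small $u=x/2j$ one has $J(x,2j)=u-2u^2+O(u^3)$, so

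$$F_0(x)=x\ln2+x^2\sum_{j\ge1}\frac{b_j+2c_j}{4j^2}+O(x^3)\approx0.693\,x+0.237\,x^2 .\tag{27}$$

This expansion allows two independent checks.

1. Mean-field theory keeps only $A$. Since $\sum_{j\geq1} c_j/j=2\ln(8-4\sqrt3)$, its slope is $\ln2-2\ln(8-4\sqrt3)=\ln[(7+4\sqrt3)/8]$. This is exactly the slope in Eq. (1).
2. The medium terms linear in $x$ in $A$, $B$ and $-X$ are in the ratio $-1:2:-1$ and cancel. They must do so: at this order they amount to a three-body contact force within one subband, which the exclusion principle forbids for two spin states.

The mean-field slope $0.554$ of Eq. (1) is therefore replaced by $\ln2$, which comes entirely from two-body scattering.

As $x\to1$, $F_0$ grows like $-\frac18\ln(1-x)$. The expansion holds for $1-x\gg\lambda$. Above the threshold, Eq. (19) applies with a larger matrix $M$. For $1<x<2$ its entries are $M_{00}=1$, $M_{01}=1/2$ and $M_{11}=3/4$, so $\Lambda=(7+\sqrt{17})/8$.

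### D. The re-entrant domes

Take $s=1$ and $0<x<1$. The majority atoms occupy subbands 0 and 1, and the minority atoms occupy subband 0. The resonant pair is $(1\uparrow,0\downarrow)$, so $\Lambda=1/2$ and $W_{nn'}=V_{10nn'}$. The order parameter is proportional to $\phi_1\phi_0$ and is odd in $z$. The Fermi circle of the lowest majority subband remains ungapped. Equation (9) gives $d_0=-(1+x)$, so the dome is centered at $2h=\omega[1+\lambda(1+x)+O(\lambda^2)]$.

By Eq. (4), the shell $n+n'=2j+1$ has $\sum4W_{nn'}^2=2b_j$. Define

$$u_j=c_j(2j+1),\qquad w_j=2c_j(2j^2-j+1).$$

The intermediate states fall into four classes:

| $(n\uparrow,n'\downarrow)$ | total $4W^2$ | $p$ | $\langle\chi\rangle$ |
|---|---|---|---|
| $(1,0)$ | $1$ | $\frac12\ln2x$ | $1$ |
| $(0,2j+1)$, $j\ge0$ | $u_j$ | $-\frac12\ln(2j+2)$ | $J(x+1,2j+2)$ |
| $(1,2j)$ and $(2j+1,0)$, $j\ge1$ | $w_j$ | $-\frac12\ln2j$ | $J(x,2j)$ |
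| rest of shell $j\ge1$ | $2b_j-u_j-w_j$ | $-\frac12\ln(2j-2x)$ | $0$ |

The Hartree elements are $Y^\uparrow_{m1}=xW_{m0}$ and $Y^\downarrow_{m0}=xW_{1m}+(x+1)V_{000m}$. Using the table and the last line of Eq. (4), we obtain

$$\begin{aligned}4A&=\tfrac12\ln x-\sum_{j\ge1}\Big[\Big(b_j-\frac{u_j+w_j}2\Big)\ln\Big(1-\frac xj\Big)+\frac{u_j}2\ln\Big(1+\frac1j\Big)\Big],\\ 4B&=\sum_{j\ge1}\frac{xw_j-2(x+1)(2j-1)c_j}{j},\\ 4X&=1+\sum_{j\ge0}u_jJ(x+1,2j+2)+\sum_{j\ge1}w_jJ(x,2j).\end{aligned}\tag{28}$$

The terms linear in $x$ and proportional to $w_j$ again cancel, as the exclusion principle requires. Equation (19) becomes

$$\Delta_1=\epsilon_B\,e^{4(A+B-X)} .\tag{29}$$

The gap is linear in $\epsilon_B$. By Eq. (20), the dome has two tricritical points, at $T=0.318\,\Delta_1$ and $\delta=\pm0.608\,\Delta_1$.

At low minority density, with $\lambda\to0$ taken first, $J(x,2j)\to0$ and $J(x+1,2j+2)\to1/(2j+2)$. We use $\sum_{j\ge0}c_j=2/\sqrt3$ and $\sum_{j\ge0}c_j/(j+1)=8-4\sqrt3$. The induced interaction then suppresses the gap by

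$$e^{4X}\to e^{8/\sqrt3-3}\approx5.05 ,\tag{30}$$

instead of $2.72$. The complete limit is

$$\frac{\Delta_1}{\epsilon_B\sqrt x}\to(8-4\sqrt3)^4\exp\Big[7-\frac{16}{\sqrt3}-\sum_{j\ge1}\frac{u_j}2\ln\Big(1+\frac1j\Big)\Big]\approx0.120 .\tag{31}$$

For general $s$ and $x<1$, Eq. (3) gives $\Lambda=V_{s0s0}=b_s$. The successive domes $s=1,2,3$ therefore scale as $\epsilon_B$, $\epsilon_B^{4/3}$ and $\epsilon_B^{8/5}$.

For $x>1$, each resonance $s\ge1$ splits into one dome for each pair $\alpha$. The detuned pairs contribute $-M_{\alpha\beta}^2\ln\lambda$ to $A$, with $M_{\alpha\beta}$ given by Eq. (13). The prefactor then contains an anomalous power of the coupling:

$$\Delta_{s,\alpha}\propto\lambda^{-\kappa_\alpha}\,\epsilon_B^{1/(2M_{\alpha\alpha})},\qquad\kappa_\alpha=\sum_{0\le\beta<x,\ \beta\ne\alpha}\frac{M_{\alpha\beta}^2}{M_{\alpha\alpha}^2}.\tag{32}$$

As an example, take $s=1$ and $1<x<2$. The overlaps $V_{0011}=\frac12$, $V_{0022}=\frac38$, $V_{1111}=\frac34$ and $V_{1122}=\frac7{16}$ give $d_0=-(5x+11)/8$ and $d_1=-(7x+4)/8$. These differ throughout the interval, as assumed in Sec. III A. With $M_{01}^2=1/32$, the two domes scale as $\lambda^{-1/8}\epsilon_B$ and $\lambda^{-8/49}\epsilon_B^{8/7}$.

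Finally, the polarization on the resonance $s=1$ is, to leading order,

$$P=\frac{x+1}{x+1+2\sum_{n\ge0}(x-n)_+}.\tag{33}$$

The sum is convex in $x$, vanishes at $x=0$ and grows quadratically. Hence $P$ decreases strictly from 1 to 0, and it equals $1/(k+1)$ at the threshold $x=k$. The existence of the domes does not depend on the $d_\beta$ being distinct, since an additional resonant pair can only raise $\Lambda$.

For every $0<P<1$ other than these threshold values, there is therefore a density at which the gas is an $s$-wave superfluid at arbitrarily weak attraction. The Chandrasekhar–Clogston limit bounds only the central dome.

## V. Conclusions

We have obtained the weak-coupling transition temperatures and tricritical points of an imbalanced Fermi gas in a harmonic layer, for any number of occupied subbands. The prefactor has three parts of equal order: the ladder, the induced interaction between subbands, and the Hartree distortion of the orbitals. The 2D GMB factor and the quasi-2D mean-field slope both follow as limits.

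With one occupied subband, the tricritical point lies above its 2D GMB value by the factor $e^{F_0(x)}>2^x$. At larger imbalance there is a sequence of re-entrant domes, whose prefactors differ from that of the central dome. To reach one of them, the subband mismatch must be tuned to within its gap, for instance by varying $\omega$.

The results are asymptotic in $1/\ln(\omega/\epsilon_B)$. They do not cover the immediate neighborhood of the subband thresholds or the crossover to tightly bound molecules.
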